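\documentclass[11pt,a4paper]{scrartcl}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Df}{\mathrm{D}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short SDE Construction of the Sine-Gordon EQFT for $\beta^2<8\pi$}
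\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two main theorems in Meyer's FBSDE construction of the finite-volume sine-Gordon measure, and we remove the restriction $\beta^2<\frac67\,8\pi$ from the second. The renormalization flow is controlled by one induction on the loop order, in which the Mayer kernels are estimated as distributions. Large fields are handled by switching off the higher orders wherever the field is locally rough.
\end{abstract}

\noindent\textbf{MSC (2020).} Primary 81S20; Secondary 60H30.

\noindent\textbf{Keywords.} sine-Gordon model; renormalization flow; Girsanov's theorem; large-field problem.

\tableofcontents

\section{Introduction}

This paper concerns the ultraviolet problem for the massive sine-Gordon Euclidean quantum field theory (EQFT) in two dimensions and in finite volume. Meyer \cite{M} recently proved two theorems on this model. The first provides approximate solutions to the renormalization flow equation for all $\beta^2<8\pi$. The second represents the measure, for $\beta^2<\frac67\,8\pi$, as the reweighted terminal law of an SDE in the scale parameter. We give a self-contained proof of both theorems, and obtain the second for all $\beta^2<8\pi$.

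Fix a mass $m>0$, a coupling constant $\lambda\in\R$ and a real function $\rho\in C_c^\infty(\R^2)$. Let $\mu$ be the centred Gaussian measure with covariance $(m^2-\Delta)^{-1}$. The model is the formal Gibbs measure
\[
\text{``}\,\nu_{\rm sG}(\dd\varphi)\propto\exp\Big(-\lambda\int_{\R^2}\rho(x)\,{:}\cos\beta\varphi(x){:}\,\dd x\Big)\,\mu(\dd\varphi)\,\text{''}.
\]
The case $\beta=0$ is trivial, so we assume throughout that
\[
\delta:=1-\frac{\beta^2}{8\pi}\in(0,1).
\]
At length scale $t^{-1/2}$, the $n$-th order of perturbation theory has size $t^{1-n\delta}$. More and more orders must therefore be controlled as $\delta\to0$. Their bounds grow polynomially in $\nabla\varphi$, with a degree that increases with $n$. This is the large-field problem which limits the range of $\beta$ in \cite{M}.

\subsection{Outline and main results}

We use the heat-kernel decomposition of \cite{M}. Let
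\[
Q_t(x)=\frac1{2\pi}\e^{-\frac{m^2}{2t}-\frac t2|x|^2},\qquad
\dot G_t(x)=(Q_t*Q_t)(x)=\frac1{4\pi t}\e^{-\frac{m^2}t-\frac t4|x|^2},\qquad
G_t=\int_0^t\dot G_s\,\dd s,
\]
and denote the convolution operators by the same letters. Then $G_\infty=(m^2-\Delta)^{-1}$. Let $B$ be a cylindrical Brownian motion on $L^2(\R^2)$, with its augmented filtration, and put $W_t=\int_0^tQ_s\,\dd B_s$. For $T<\infty$ and $\lambda_T=\lambda\e^{\beta^2G_T(0)/2}$, the regularized model is
\[
V_{\rm sG}^T(\varphi)=\lambda_T\int\rho(x)\cos\beta\varphi(x)\,\dd x-c^T,\qquad
\nu^T_{\rm sG}(\cO)=\frac{\E[\cO(W_T)\e^{-V^T_{\rm sG}(W_T)}]}{\E[\e^{-V^T_{\rm sG}(W_T)}]}.
\]
The constant $c^T$ is at our disposal and does not affect the measure.

A \emph{scale interpolation} is a family of functionals $(V_t^T)_{t\in[0,T]}$, once differentiable in $t$ and twice in the field, with $V_T^T=V^T_{\rm sG}$. Its \emph{force} is $F^T_t=-\nabla V_t^T$, and its \emph{remainder} in the flow equation is
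\begin{equation}\label{eq:H}
\cH^T_t=\partial_tV^T_t+\tfrac12\operatorname{Tr}(\dot G_t\Df^2V^T_t)-\tfrac12\langle\nabla V_t^T,\dot G_t\nabla V^T_t\rangle,\qquad H_t^T=-\nabla\cH_t^T.
\end{equation}
We associate with it the SDE
\begin{equation}\label{eq:SDE}
X_t^T=\int_0^{t\wedge T}\dot G_sF^T_s(X^T_s)\,\dd s+W_t,\qquad t\geqslant0.
\end{equation}
For a good interpolation, Girsanov's theorem gives
\begin{equation}\label{eq:rep}
\nu^T_{\rm sG}(\cO)=\frac{\E\big[\cO(X_T^T)\,\e^{-\int_0^T\cH^T_s(X^T_s)\dd s}\big]}{\E\big[\e^{-\int_0^T\cH^T_s(X^T_s)\dd s}\big]},
\end{equation}
and the aim is to send $T\to\infty$ in this formula.

Write $\jp x=(1+|x|^2)^{1/2}$ and $\chi(x)=\jp x^{-3}$. The first result is \cite[Theorem 1.1]{M}, with explicit exponents. As $\chi\leqslant1$, the unweighted norms in its conclusions imply the weighted bounds stated there.

\begin{theorem}\label{thm:flow}
Let $\beta^2<8\pi$ and let $L>1/\delta$ be an integer. Put $\kappa=L\delta-1$ and $K=2L$. There are scale interpolations $V^T$, $T<\infty$, with the following properties. If $0\leqslant t\leqslant T$ and $\jp t^{-1/2}\norm{\nabla\varphi}_{L^\infty(\chi)}\leqslant D$, then
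\begin{align*}
|V_t^T(\varphi)|&\lesssim|\lambda|(1+|\lambda|)^{L-2}\,\e^{\frac{\beta^2}2G_t(0)}(1+D)^K,\\
\norm{\dot G_tF_t^T(\varphi)}_{L^\infty}&\lesssim|\lambda|(1+|\lambda|)^{L-2}\,\e^{\frac{\beta^2}2G_t(0)}\norm{\dot G_t}_{L^1}(1+D)^K,\\
|\cH_t^T(\varphi)|+\norm{H_t^T(\varphi)}_{L^\infty}&\lesssim|\lambda|^L(1+|\lambda|)^{L-2}\,\jp t^{-1-\kappa}(1+D)^K,
\end{align*}
with constants depending only on $\beta,m,\rho,L$. On this set of fields, $V_t^T$, $\dot G_tF_t^T$ and $\cH_t^T$ are Lipschitz for the norm $\norm h_{L^\infty(\chi)}+\jp t^{-1/2}\norm{\nabla h}_{L^\infty(\chi)}$, and the respective right-hand sides bound their Lipschitz constants. For fixed $t$, they converge pointwise as $T\to\infty$.
\end{theorem}

The second result is \cite[Theorem 1.2]{M}, where it is proved for $\beta^2<\frac67\,8\pi$. We omit the superscript $T$ when $T=\infty$.

\begin{theorem}\label{thm:measure}
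Let $\beta^2<8\pi$, $\lambda\in\R$ and $\rho\in C_c^\infty(\R^2)$. There are scale interpolations $V^T$, $T<\infty$, with a limit $V=V^\infty$, such that for every $\varepsilon>0$:
\begin{itemize}
\item the SDE \eqref{eq:SDE} has a unique strong solution for every $T\in[0,\infty]$, and $\norm{X_t^T-W_t}_{L^\infty}$ is bounded by a deterministic constant independent of $t$ and $T$;
\item the identity \eqref{eq:rep} holds for every $T<\infty$;
\item $X_\infty=\lim_{t\to\infty}X_t$ exists almost surely in $H^{-\varepsilon}(\chi)$, the variable $\int_0^\infty|\cH_s(X_s)|\,\dd s$ has all exponential moments, and for every bounded continuous $\cO:H^{-\varepsilon}(\chi)\to\R$,
\begin{equation}\label{eq:limit}
\nu_{\rm sG}(\cO):=\lim_{T\to\infty}\nu^T_{\rm sG}(\cO)=\frac{\E\big[\cO(X_\infty)\,\e^{-\int_0^\infty\cH_s(X_s)\dd s}\big]}{\E\big[\e^{-\int_0^\infty\cH_s(X_s)\dd s}\big]}.
\end{equation}
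\end{itemize}
\end{theorem}

The weak control problem of \cite[Proposition 1.3]{M} extends to the same range. A \emph{control} is a predictable $L^2(\R^2)$-valued process $a$ such that
\[
\mathcal E_t(a)=\exp\Big(\int_0^t\langle a_s,\dd B_s\rangle-\frac12\int_0^t\norm{a_s}_{L^2}^2\,\dd s\Big)
\]
is a uniformly integrable martingale and $\E^a\int_0^\infty\norm{a_s}^2_{L^2}\dd s<\infty$. Here $\E^a$ is the expectation under $\dd\PP^a=\mathcal E_\infty(a)\,\dd\PP$. In the notation of \cite{M}, $a_s=Q_su_s$. Set
\[
\mathcal J(g;a)=\E^a\Big[g(X_\infty)+\int_0^\infty\cH_s(X_s)\,\dd s+\frac12\int_0^\infty\norm{a_s}^2_{L^2}\,\dd s\Big],\qquad\mathcal W(g)=\inf_a\mathcal J(g;a).
\]

\begin{proposition}\label{prop:var}
For every bounded measurable $g:H^{-\varepsilon}(\chi)\to\R$, the infimum is attained by a unique control $\bar a^g$, and $-\log\nu_{\rm sG}(\e^{-g})=\mathcal W(g)-\mathcal W(0)$. Under $\PP^{\bar a^0}$, the law of $X_\infty$ is $\nu_{\rm sG}$.
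\end{proposition}

The proofs rest on two observations.

First, one should not take absolute values of the Mayer kernels. We pair them with test functions that have one derivative in each point and arbitrary polynomial growth away from the diagonal. Charged kernels are damped by the linear flow. Since polynomial growth costs nothing, this follows from the identity $\sum_{i,j}\sigma_i\sigma_j=(\sum_i\sigma_i)^2$, and no screening inequality is needed. Neutral kernels only meet test functions that vanish on the diagonal, and reflection symmetry removes the linear part of these. In both cases we gain a factor $(\jp t/\jp s)^{1-\delta}$ between scales $t\leqslant s$, which makes every order $n\geqslant2$ integrable. Subclusters never have to be identified.

Second, an interpolation may be altered freely as long as its terminal value is kept. We switch off the orders $n\geqslant2$ near the points where the field is rough. The force then becomes bounded. The resulting error in $\cH$ is proportional to the area of the rough set, and Gaussian concentration shows that it is exponentially integrable.

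\begin{remark}
The interpolation of Theorem \ref{thm:measure} is that of Theorem \ref{thm:flow} with this local cut-off inserted. In \cite{M} the same interpolation serves for both theorems, and the second relies on a force exponent smaller than $1$. We neither prove nor use such a sublinear bound.
\end{remark}

\paragraph{Organization of the article.}
Section \ref{sec:measure} proves Theorem \ref{thm:measure} and Proposition \ref{prop:var} under Assumption \ref{hyp}. Section \ref{sec:flow} is independent of it and proves Theorem \ref{thm:flow}. Section \ref{sec:cutoff} introduces the cut-off and verifies Assumption \ref{hyp}. Two Gaussian estimates are proved in the appendices.

\subsection{Related work}

The existence of a finite-volume measure throughout the subcritical regime is not new. Ultraviolet stability is due to Benfatto, Gallavotti and Nicol\`o \cite{BGN} and to Nicol\`o, Renn and Steinmann \cite{NRS}. The idea of removing rough regions from a truncated effective potential comes from this line of work. Dimock and Hurd \cite{DH} and Pelai\v c \cite{P} use the discrete renormalization group on the torus. Damping the charged terms and Taylor expanding the neutral ones is the usual power counting of that method. Radu \cite{R} proves a log-Sobolev inequality for all $\beta^2<8\pi$ by estimating the exact effective potential, and also uses evenness to gain a second spatial difference.

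The flow equation for the Mayer kernels goes back to Brydges and Kennedy \cite{BK}. The combination of a truncated flow with stochastic analysis is taken from Gubinelli and Meyer \cite{GM}, who treat $\beta^2<6\pi$ including infinite volume, and from \cite{M}. Barashkov and Gubinelli \cite{BG} earlier represented the $\Phi^4_3$ measure by a density against the law of a drifted field. As far as we know, the representation \eqref{eq:limit} was not available for $\beta^2\geqslant\frac67\,8\pi$.

\paragraph{Relation to the closest constructions.}
The flow is analysed in \cite{M} through a multipole expansion. Its terms are indexed by neutral clusters and their localization degrees, and are processed by pairing, raising and lowering maps. Proposition \ref{prop:kernels} replaces this analysis.

Bonnefont, Rajam\"aki and Vargas \cite{BRV} construct the measure for all $\beta^2<8\pi$ by the martingale method of Lacoin, Rhodes and Vargas \cite{LRV}. Their work is the closest to Section \ref{sec:flow}: they also estimate Mayer-type kernels by pairing them with test functions, and they have priority for this device. Their test functions are defined through iterated differences under exchanges of points, and their induction uses an Onsager-type inequality involving the matching distance between opposite charges. We use ordinary derivatives and a reflection instead. The price is that we need translation invariance, whereas \cite{BRV} covers a general class of covariances.

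\subsection{Notation and assumptions}

Implicit constants may depend on $\beta,m,\rho$ and on orders, multi-indices and weight exponents. They never depend on $t$, $T$, spatial points or fields. Outside Section \ref{sec:flow} and Theorem \ref{thm:flow} they may depend on $\lambda$. We write $\Lambda=\operatorname{supp}\rho$.

\paragraph{Weights and norms.}
We use $\norm f_{L^p(\chi)}=\norm{\chi f}_{L^p}$ and $\norm f_{H^{-\varepsilon}(\chi)}=\norm{\chi(1-\Delta)^{-\varepsilon/2}f}_{L^2}$. The state space of \eqref{eq:SDE} is the Hilbert space $E\subset C^1(\R^2)$ with norm $\norm f_E^2=\sum_{|\alpha|\leqslant3}\norm{\partial^\alpha f}^2_{L^2(\chi)}$. The weight at scale $t$ is
\[
w_t(x)=(1+\jp t|x|^2)^{1/2}.
\]
It increases with $t$, satisfies $\jp x\leqslant w_t(x)$ and $w_t(x+y)\leqslant2w_t(x)w_t(y)$, and has $\int_{\R^2}w_t^{-p}\asymp\jp t^{-1}$ for $p>2$. The roughness of $\varphi\in E$ near $z$ is measured by the Hilbertian seminorm
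\[
N_{t,z}(\varphi)^2=\sum_{1\leqslant|\alpha|\leqslant3}\jp t^{1-|\alpha|}\int_{\R^2}|\partial^\alpha\varphi(y)|^2\,w_t(y-z)^{-6}\,\dd y,
\]
and the \emph{rough set} is
\[
R_t(\varphi)=\{z\in\Lambda:N_{t,z}(\varphi)>\jp t^{\delta/4}\}.
\]

\paragraph{Heat kernels.}
For every $\alpha$ and $p$,
\begin{equation}\label{eq:hk}
|\partial^\alpha Q_t(x)|+\jp t\,|\partial^\alpha\dot G_t(x)|\lesssim\jp t^{|\alpha|/2}w_t(x)^{-p}.
\end{equation}
For $t\geqslant1$ this is scaling. For $t\leqslant1$, the factor $\e^{-m^2/2t}$ absorbs every negative power of $t$. Moreover $G_t(0)=\frac1{4\pi}\log\jp t+O(1)$, so that
\begin{equation}\label{eq:wick}
\e^{\beta^2G_t(0)/2}\asymp\jp t^{1-\delta}.
\end{equation}
For $Q_{t,y}:=Q_t(\cdot-y)$, the bound \eqref{eq:hk} gives
\begin{equation}\label{eq:Qy}
|\partial^\alpha Q_{t,y}(x)|\lesssim\jp t^{|\alpha|/2}\,w_t(x-z)^p\,w_t(y-z)^{-p},\qquad\norm{Q_{t,y}}_E\lesssim\jp t\chi(y).
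\end{equation}

\paragraph{Functional derivatives.}
The gradient is the distribution defined by $\langle\nabla V,h\rangle=\Df V[h]$, so $(Q_t\nabla V)(y)=\Df V[Q_{t,y}]$. We set
\[
\cL V=\partial_tV+\frac12\int\Df^2V[Q_{t,y},Q_{t,y}]\,\dd y,\qquad\{V,V'\}=\int\Df V[Q_{t,y}]\,\Df V'[Q_{t,y}]\,\dd y.
\]
With this notation, \eqref{eq:H} reads $\cH=\cL V-\frac12\{V,V\}$.

\paragraph{The free field.}
By \eqref{eq:Qy}, $Q_t:L^2\to E$ is Hilbert--Schmidt, so $W$ is a continuous $E$-valued martingale. The Fourier multiplier of $G_t$ is
\begin{equation}\label{eq:Ghat}
\hat G_t(\zeta)=(m^2+|\zeta|^2)^{-1}\e^{-(m^2+|\zeta|^2)/t}.
\end{equation}
Hence $\E\norm{W_t}^2_{H^{-\varepsilon}(\chi)}\lesssim\int\jp\zeta^{-2-2\varepsilon}\dd\zeta<\infty$, and $W_t\to W_\infty$ almost surely in $H^{-\varepsilon}(\chi)$ by martingale convergence.

\section{Construction of the sine-Gordon measure for $\beta^2<8\pi$}\label{sec:measure}

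In this section we take for granted an interpolation with the following properties. It is constructed in Section \ref{sec:cutoff}.

\begin{assumption}\label{hyp}
The functionals $V_t^T:E\to\R$, defined for $T\in[0,\infty]$ and finite $t\leqslant T$, satisfy:
\begin{enumerate}[a)]
\item \textbf{Compatibility.} For $T<\infty$, $V^T$ is a scale interpolation. It is smooth on $[0,T]\times E$, with derivatives bounded on bounded sets.
\item \textbf{Convergence in $T$.} As $T\to\infty$, the functions $V^T,\partial_tV^T,\Df V^T,\Df^2V^T$ converge to $V,\partial_tV,\Df V,\Df^2V$, uniformly on bounded subsets of $[0,\infty)\times E$.
\item \textbf{Bounded force.} For all $\varphi,h,h'\in E$,
\[
\norm{Q_tF^T_t(\varphi)}_{L^2}+\norm{Q_tF^T_t(\varphi)}_{L^\infty}\lesssim\jp t^{-\delta},\qquad|\Df^2V_t^T(\varphi)[h,h']|\lesssim\jp t\norm h_E\norm{h'}_E.
\]
\item \textbf{Remainder.} For all $\varphi\in E$,
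\[
|\cH_t^T(\varphi)|\lesssim\jp t^{-2}+\jp t^{-\delta}|R_t(\varphi)|.
\]
\end{enumerate}
\end{assumption}

We have $\dot G_tF_t^T=-\int Q_{t,y}\,\Df V_t^T[Q_{t,y}]\,\dd y$. By \eqref{eq:Qy} and c), this is a Lipschitz map from $E$ to $E$, with constant $\lesssim\jp t^3$. By \eqref{eq:Qy}, a) and b), both $\dot GF^T$ and $\cH^T$ are continuous, and they converge to $\dot GF$ and $\cH$ uniformly on bounded sets.

\subsection{The measure at finite cut-off}

\begin{proposition}\label{prop:girsanov}
For every $T\in[0,\infty]$, the SDE \eqref{eq:SDE} has a unique strong solution in $C([0,\infty);E)$. For $T<\infty$, the identity \eqref{eq:rep} holds.
\end{proposition}

\begin{proof}
For each path of $W$, the difference $Z^T=X^T-W$ solves an ODE in $E$ with a Lipschitz vector field. Picard iteration gives a unique global solution, which is a non-anticipating measurable function of $W$.

Let $T<\infty$ and $a_s=Q_sF_s^T(W_s)$. It\^o's formula in $E$ \cite[Chapter 4]{DPZ} gives
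\[
V_T^T(W_T)=V_0^T(0)+\int_0^T\cL V^T_s(W_s)\,\dd s-\int_0^T\langle a_s,\dd B_s\rangle.
\]
Since $\cL V^T_s(W_s)=\cH^T_s(W_s)+\frac12\norm{a_s}_{L^2}^2$, this means that
\[
\e^{-V^T_{\rm sG}(W_T)}=\e^{-V_0^T(0)}\,\e^{-\int_0^T\cH_s^T(W_s)\dd s}\,\mathcal E_T(a).
\]
The process $\norm{a_s}_{L^2}$ is bounded by c). Girsanov's theorem \cite[Chapter 10]{DPZ} therefore shows that $B-\int_0^\cdot a_s\dd s$ is a cylindrical Brownian motion on $[0,T]$ under the probability measure $\mathcal E_T(a)\PP$. Under this measure $W$ solves \eqref{eq:SDE} with the new noise, so it has the law of $X^T$. The constant $\e^{-V_0^T(0)}$ cancels upon normalization.
\end{proof}

\subsection{Removing the UV cut-off}

\begin{proof}[Proof of Theorem \ref{thm:measure} under Assumption \ref{hyp}]
\emph{Bounds on the drift.} By \eqref{eq:hk} and c),
\[
\norm{\partial^\alpha\dot G_sF_s^T}_{L^\infty}\leqslant\norm{\partial^\alpha Q_s}_{L^1}\norm{Q_sF^T_s}_{L^\infty}\lesssim\jp s^{|\alpha|/2-1-\delta}.
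\]
Integration in $s$ gives $\norm{\partial^\alpha Z_t^T}_{L^\infty}\lesssim\jp t^{|\alpha|/2}$. It also gives, with a deterministic constant $C_0$,
\begin{equation}\label{eq:Z}
N_{t,z}(Z_t^T)\leqslant C_0,\qquad\sup_{t'\geqslant t}\norm{Z^T_{t'}-Z^T_t}_{L^\infty}\lesssim\jp t^{-\delta}.
\end{equation}
In particular $Z_\infty$ exists in $L^\infty$, and $X_t\to X_\infty=Z_\infty+W_\infty$ in $H^{-\varepsilon}(\chi)$. Together with Proposition \ref{prop:girsanov}, this proves the first two items.

\emph{Convergence of the field.} For fixed $t$ and $T\geqslant t$, Gr\"onwall's inequality gives
\[
\norm{X_t^T-X_t}_E\leqslant C_t\int_0^t\norm{\dot G_s(F_s^T-F_s)(X_s)}_E\,\dd s\longrightarrow0\qquad(T\to\infty).
\]
By \eqref{eq:Z}, $\norm{Z_T^T-Z_\infty}_{L^2(\chi)}\lesssim\norm{X_t^T-X_t}_E+\jp t^{-\delta}$. Letting $T\to\infty$ and then $t\to\infty$, we obtain $X_T^T\to X_\infty$ almost surely in $H^{-\varepsilon}(\chi)$.

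\emph{Convergence of the density.} By d) and \eqref{eq:Z}, for all $t\leqslant T\leqslant\infty$,
\[
|\cH_t^T(X_t^T)|\lesssim Y_t:=\jp t^{-2}+\jp t^{-\delta}\,\big|\{z\in\Lambda:N_{t,z}(W_t)>\jp t^{\delta/4}-C_0\}\big|.
\]
The process $Y$ does not depend on $T$, and $\int_0^\infty Y_t\,\dd t$ has all exponential moments by Lemma \ref{lem:rough}. For each $t$ we have $\cH_t^T(X_t^T)\to\cH_t(X_t)$. Dominated convergence in $t$ yields
\[
\int_0^T\cH_t^T(X^T_t)\,\dd t\longrightarrow\int_0^\infty\cH_t(X_t)\,\dd t\qquad\text{almost surely}.
\]
Dominated convergence under $\PP$ now applies to the numerator and the denominator of \eqref{eq:rep}. The limit of the denominator is the expectation of a strictly positive variable, so \eqref{eq:limit} follows.
\end{proof}

\subsection{The control problem}

\begin{proof}[Proof of Proposition \ref{prop:var}]
The variable $A=g(X_\infty)+\int_0^\infty\cH_s(X_s)\dd s$ has all exponential moments. Define $\dd\bar\PP=\e^{-A}\dd\PP/\E[\e^{-A}]$, and write $\mathbb H$ for relative entropy. For any control $a$, Girsanov's theorem gives $\mathbb H(\PP^a|\PP)=\frac12\E^a\int_0^\infty\norm{a_s}^2_{L^2}\dd s<\infty$. The inequality $xy\leqslant\e^x+y\log y$ then shows that $A$ is $\PP^a$-integrable. Hence
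\[
\mathcal J(g;a)=-\log\E[\e^{-A}]+\mathbb H(\PP^a|\bar\PP).
\]
By martingale representation, the strictly positive density process of $\bar\PP$ equals $\mathcal E(\bar a)$ for a process $\bar a$ that is unique $\dd\PP\otimes\dd s$-almost everywhere. Stop when $\int_0^t\norm{\bar a_s}^2_{L^2}\dd s$ reaches $n$. Since entropy decreases under restriction, letting $n\to\infty$ gives $\frac12\E^{\bar a}\int_0^\infty\norm{\bar a_s}_{L^2}^2\dd s\leqslant\mathbb H(\bar\PP|\PP)<\infty$. So $\bar a$ is a control. It is the unique minimizer, and $\mathcal W(g)=-\log\E[\e^{-A}]$. The remaining claims follow from \eqref{eq:limit}.
\end{proof}

\section{The flow equation for the potential}\label{sec:flow}

In this section we solve the equation $\cH=0$ order by order in $\lambda$ and prove Theorem \ref{thm:flow}. The cut-off $T$ is finite and is usually suppressed.

\subsection{The Mayer kernels}

A configuration $\xi=(\sigma,x)$ consists of charges $\sigma\in\{\pm1\}^n$ and points $x\in(\R^2)^n$. Its total charge is $q=\sum_i\sigma_i$. It is \emph{neutral} if $q=0$ and \emph{charged} otherwise. For functions $h$ and $C$ on $\R^2$, write
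\[
h(\xi)=\sum_i\sigma_ih(x_i),\qquad C(\xi,\xi')=\sum_{i,j}\sigma_i\sigma'_jC(x_i-x'_j).
\]
Thus $\dot G_t(\xi,\xi')=\int Q_{t,y}(\xi)Q_{t,y}(\xi')\,\dd y$. For $s\geqslant t$, the propagator of the linear flow is
\[
\Gamma_{t,s}(\xi)=\exp\big(-\tfrac{\beta^2}2(G_s-G_t)(\xi,\xi)\big)\leqslant1.
\]
Define kernels $v^n$ on $n$ points and $b^{k,l}$ on $k+l$ points by $v_t^1=\frac12\e^{\beta^2G_t(0)/2}\mathbf 1_{t\leqslant T}$ and
\begin{equation}\label{eq:rec}
\begin{gathered}
b_t^{k,l}(\xi',\xi'')=-\tfrac{\beta^2}2\,v_t^k(\xi')\,v_t^l(\xi'')\,\dot G_t(\xi',\xi''),\\
v_t^n=-\sum_{k+l=n}\int_t^\infty\Gamma_{t,s}\,b_s^{k,l}\,\dd s\qquad(n\geqslant2).
\end{gathered}
\end{equation}
All kernels vanish for $t>T$, and $v_T^n=0$ for $n\geqslant2$. On $[0,T]$ they are smooth, they decrease rapidly in the differences $x_i-x_j$, and
\begin{equation}\label{eq:ode}
\partial_tv_t^n-\tfrac{\beta^2}2\dot G_t(\xi,\xi)\,v_t^n=\sum_{k+l=n}b_t^{k,l}.
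\end{equation}
By induction, they are invariant under translations of $x$, under $x\mapsto-x$ and under $\sigma\mapsto-\sigma$.

\subsection{The space of test functions}

Call a multi-index $\alpha=(\alpha_1,\dots,\alpha_n)\in(\mathbb N_0^2)^n$ \emph{simple} if $|\alpha_i|\leqslant1$ for every $i$. A \emph{test function} is a function $f$ on $(\R^2)^n$ whose simple derivatives are continuous and polynomially bounded. For $z\in\R^2$ and $\bz=(z,\dots,z)$, let
\[
\norm f_{t,p,z}=\max_{\alpha\text{ simple}}\ \sup_x\ \jp t^{-|\alpha|/2}\,w_t(x-\bz)^{-p}\,|\partial^\alpha f(x)|.
\]
This norm decreases in $t$ and in $p$, and Leibniz's rule gives
\begin{equation}\label{eq:leibniz}
\norm{fg}_{t,p+p',z}\lesssim\norm f_{t,p,z}\norm g_{t,p',z}.
\end{equation}
For given charges $\sigma$, we also use
\[
\norm f^*_{t,p,z}=\begin{cases}\norm f_{t,p,z},&q\neq0,\\ \sup_{s\geqslant t}\frac{\jp s}{\jp t}\norm f_{s,p,z},&q=0.\end{cases}
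\]

\begin{lemma}\label{lem:flat}
If $q\neq0$, or if $f_1(\bz)=f_2(\bz)=0$, then $\norm{f_1f_2f_3}^*_{t,3p+2,z}\lesssim\prod_{i=1}^3\norm{f_i}_{t,p,z}$.
\end{lemma}

\begin{proof}
By \eqref{eq:leibniz}, it suffices to show that $f(\bz)=0$ implies
\[
\norm f_{s,p+1,z}\lesssim(\jp t/\jp s)^{1/2}\norm f_{t,p,z}\qquad(s\geqslant t).
\]
For the terms with $\alpha\neq0$ this is immediate. For $\alpha=0$, the mean value theorem gives $|f(x)|\lesssim\jp t^{1/2}|x-\bz|\,w_t(x-\bz)^p\norm f_{t,p,z}$, and $|x-\bz|\leqslant\jp s^{-1/2}w_s(x-\bz)$.
\end{proof}

\subsection{Estimates on the kernels}

We pair a kernel $v$ with a test function by fixing the charges, holding the $j$-th point at $z$, and integrating over the other points:
\[
\langle v,f\rangle_{j,z}=\int v(\sigma,x)f(x)\prod_{i\neq j}\dd x_i\,\Big|_{x_j=z}.
\]
It is convenient to track bounds and convergence together. For a quantity $a^T$ at scale $t$, the notation $|a|\preccurlyeq A$ means that
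\[
|a^T|\lesssim A\qquad\text{and}\qquad|a^T-a^{T'}|\lesssim A\,(\jp t/\jp T)^{\delta/2}\qquad\text{for all }T\leqslant T'<\infty.
\]

\begin{proposition}\label{prop:kernels}
For all $n,k,l\geqslant1$ and $p,p'\geqslant0$, uniformly in $t,\sigma,j,y,z$ and $f$,
\begin{align}
|\langle b_t^{k,l},f\rangle_{j,z}|&\preccurlyeq\jp t^{-(k+l)\delta}\norm f_{t,p,z},\label{eq:B}\\
|\langle v_t^n,f\rangle_{j,z}|&\preccurlyeq\jp t^{1-n\delta}\norm f^*_{t,p,z},\label{eq:V}\\
|\langle v_t^n,Q_{t,y}(\xi)f\rangle_{j,z}|&\preccurlyeq\jp t^{1-n\delta}\,w_t(y-z)^{-p'}\norm f_{t,p,z}.\label{eq:W}
\end{align}
\end{proposition}

\begin{proof}
We argue by induction on the number of points, for all $p,p'$ at once. For $n=1$, the bounds \eqref{eq:V} and \eqref{eq:W} follow from \eqref{eq:hk} and \eqref{eq:wick}, because the kernels with cut-offs $T$ and $T'$ differ only when $t>T$. Let $n\geqslant2$, and assume \eqref{eq:W} for fewer than $n$ points.

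\emph{Step 1: the bound \eqref{eq:B} for $k+l=n$.} Write $x=(x',x'')$. We may assume that the $j$-th point belongs to $x'$, the other case being symmetric. By Fubini's theorem,
\[
\langle b_t^{k,l},f\rangle_{j,z}=-\frac{\beta^2}2\iint\langle v_t^k,Q_{t,y}(\xi')\,g_{y,z'}\rangle_{j,z}\,\dd y\,\dd z',\qquad g_{y,z'}(x')=\langle v_t^l,Q_{t,y}(\xi'')f(x',\cdot)\rangle_{1,z'}.
\]
Normalize $\norm f_{t,p,z}=1$. For a simple multi-index $\alpha$ in the variables $x'$,
\[
\norm{\partial^\alpha_{x'}f(x',\cdot)}_{t,p,z'}\lesssim\jp t^{|\alpha|/2}\,w_t(x'-\bz)^p\,w_t(z'-z)^p.
\]
Hence \eqref{eq:W} for $v^l$ gives $\norm{g_{y,z'}}_{t,p,z}\lesssim\jp t^{1-l\delta}w_t(y-z')^{-p'}w_t(z'-z)^p$. Applying \eqref{eq:W} to $v^k$ and taking $p'=p+3$, we obtain
\[
|\langle b_t^{k,l},f\rangle_{j,z}|\lesssim\jp t^{2-n\delta}\iint\frac{w_t(z'-z)^p}{w_t(y-z)^{p'}\,w_t(y-z')^{p'}}\,\dd y\,\dd z'\lesssim\jp t^{-n\delta}.
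\]
The difference between two cut-offs is a sum of two terms of the same form, each with one of the kernels $v$ replaced by its difference. This supplies the factor $(\jp t/\jp T)^{\delta/2}$.

\emph{Step 2: the bound \eqref{eq:V}.} Lemma \ref{lem:gamma} states that $\norm{\Gamma_{t,s}}_{s,2n^2,z}\lesssim(\jp t/\jp s)^{(1-\delta)q^2}$. It follows from \eqref{eq:leibniz} that
\[
\norm{\Gamma_{t,s}f}_{s,p+2n^2,z}\lesssim(\jp t/\jp s)^{1-\delta}\norm f^*_{t,p,z}.
\]
The gain comes from $\Gamma$ if $q\neq0$, and from the definition of $\norm\cdot^*$ if $q=0$. By \eqref{eq:rec} and Step 1,
\[
|\langle v_t^n,f\rangle_{j,z}|\lesssim\norm f^*_{t,p,z}\int_t^\infty\jp s^{-n\delta}\Big(\frac{\jp t}{\jp s}\Big)^{1-\delta}\dd s\lesssim\jp t^{1-n\delta}\norm f^*_{t,p,z}.
\]
For the difference between two cut-offs, the integrand carries the additional factor $(\jp s/\jp T)^{\delta/2}$. The integral still converges, since $(n-1)\delta>\delta/2$.

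\emph{Step 3: the bound \eqref{eq:W}.} Let $h=w_t(y-z)^{p'}Q_{t,y}$. By \eqref{eq:Qy},
\[
|\partial^\alpha h|\lesssim\jp t^{|\alpha|/2}w_t(\cdot-z)^{p'}\qquad(|\alpha|\leqslant2).
\]
If $q\neq0$, we apply \eqref{eq:V} to $h(\xi)f$ and are done. If $q=0$, write $h(\xi)=\ell+r$, where
\[
\ell(x)=\sum_i\sigma_i\nabla h(z)\cdot(x_i-z),\qquad r(x)=\sum_i\sigma_i\big(h(x_i)-h(z)-\nabla h(z)\cdot(x_i-z)\big),
\]
and decompose
\[
h(\xi)f=f(\bz)\,\ell+\ell\,(f-f(\bz))+rf.
\]
The reflection $x\mapsto2\bz-x$ preserves $v_t^n$ and the constraint $x_j=z$, and it changes the sign of $\ell$. Thus $\langle v_t^n,\ell\rangle_{j,z}=0$ for every cut-off. In the second term, both factors vanish at $\bz$ and $\norm\ell_{t,1,z}\lesssim1$, so Lemma \ref{lem:flat} applies. For the third, Taylor's formula gives
\[
|r|\lesssim\jp t|x-\bz|^2\,w_t(x-\bz)^{p'},\qquad|\nabla r|\lesssim\jp t|x-\bz|\,w_t(x-\bz)^{p'},
\]
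and all other simple derivatives of $r$ are zero. Therefore $\norm r_{s,p'+2,z}\lesssim\jp t/\jp s$ for $s\geqslant t$. For a sufficiently large weight exponent, the last two terms thus have $\norm\cdot^*$-norm $\lesssim\norm f_{t,p,z}$. Now \eqref{eq:V} gives \eqref{eq:W}.
\end{proof}

\subsection{Estimates on the local densities and the potential}

Let $t\leqslant T$ and $\rho^{\otimes n}(x)=\prod_i\rho(x_i)$. We define the density of order $n$ at the point $z$ by
\[
\tilde u_t^n(z,\varphi)=\lambda^n\sum_\sigma\langle v_t^n,\rho^{\otimes n}\cos\beta\varphi(\xi)\rangle_{1,z},\qquad u_t^n(z,\varphi)=\tilde u_t^n(z,\varphi)-\tilde u_0^n(z,0).
\]
It vanishes for $z\notin\Lambda$. The subtracted term depends neither on $t$ nor on $\varphi$, and it is the only counterterm. For example, $u_t^1(z,\varphi)=\rho(z)(\lambda_t\cos\beta\varphi(z)-\lambda)$.

By the symmetry $\sigma\mapsto-\sigma$, the cosine may be replaced by $\e^{i\beta\varphi(\xi)}$. On this exponential, a derivative in the direction $h$ acts as multiplication by $i\beta h(\xi)$. So \eqref{eq:rec} and \eqref{eq:ode} give
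\begin{gather}
\frac12\int\{u_t^k(z),u_t^l(z')\}\,\dd z'=\lambda^{k+l}\sum_\sigma\langle b_t^{k,l},\rho^{\otimes(k+l)}\cos\beta\varphi(\xi)\rangle_{1,z},\label{eq:bracket}\\
\cL u_t^n(z)=\frac12\sum_{k+l=n}\int\{u_t^k(z),u_t^l(z')\}\,\dd z'.\label{eq:local}
\end{gather}
The dependence on the field will be measured by
\[
[\varphi]_{t,z}=\sup_y\ \jp t^{-1/2}\,w_t(y-z)^{-3}\,|\nabla\varphi(y)|.
\]

\begin{lemma}\label{lem:u}
Let $\varphi\in C^1(\R^2)$, $p\geqslant0$ and $r\in\{1,2\}$. With $P=|\lambda|^n(1+[\varphi]_{t,z})^{2n}$,
\begin{align}
|u_t^n(z,\varphi)-u_t^n(z,0)|&\preccurlyeq\jp t^{1-n\delta}P,\label{eq:u0}\\
|\Df^ru_t^n(z,\varphi)[h_1,\dots,h_r]|&\preccurlyeq\jp t^{1-n\delta}P\prod_{i=1}^r\norm{h_i}_{t,p,z},\label{eq:Du}\\
|\partial_tu_t^n(z,\varphi)|&\preccurlyeq\jp t^{-n\delta}P,\label{eq:dtu}\\
|u_t^n(z,0)|&\preccurlyeq|\lambda|^n\jp t^{1-\delta}.\label{eq:const}
\end{align}
\end{lemma}

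\begin{proof}
A simple derivative differentiates $\varphi(\xi)$ at most once in each point. Hence, for fixed $c\in\R$,
\begin{equation}\label{eq:trig}
\norm{\cos c\varphi(\xi)}_{t,3n,z}+\norm{\sin c\varphi(\xi)}_{t,3n,z}\lesssim(1+[\varphi]_{t,z})^n.
\end{equation}
Also $\norm{\rho^{\otimes n}}_{t,0,z}\lesssim1$ and $\norm{h(\xi)}_{t,p,z}\lesssim\norm h_{t,p,z}$. The quantities in \eqref{eq:u0} and \eqref{eq:Du} are obtained by pairing $\lambda^nv_t^n$ with $\rho^{\otimes n}$ times
\[
-2\sin^2\big(\tfrac\beta2\varphi(\xi)\big),\qquad-\beta\,h_1(\xi)\sin\beta\varphi(\xi),\qquad-\beta^2h_1(\xi)h_2(\xi)\cos\beta\varphi(\xi),
\]
respectively. If $q=0$, each of these has two factors that vanish at $\bz$. So Lemma \ref{lem:flat} and \eqref{eq:V} prove \eqref{eq:u0} and \eqref{eq:Du}.

By \eqref{eq:bracket}, \eqref{eq:local}, \eqref{eq:B} and \eqref{eq:trig}, we have $|\cL u_t^n|\preccurlyeq\jp t^{-n\delta}P$. By \eqref{eq:Qy}, $\norm{Q_{t,y}}_{t,p,z}\lesssim w_t(y-z)^{-p}$, so \eqref{eq:Du} gives the same bound for $\int\Df^2u_t^n[Q_{t,y},Q_{t,y}]\dd y$. This proves \eqref{eq:dtu}. Finally, \eqref{eq:const} follows by integrating \eqref{eq:dtu} from $u_0^n(z,0)=0$, since $\int_0^t\jp s^{-n\delta}\dd s\lesssim\jp t^{1-\delta}$.
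\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Set
\[
V_t^T(\varphi)=\sum_{n<L}\int_\Lambda u_t^n(z,\varphi)\,\dd z.
\]
This is a scale interpolation, because $u_T^n$ does not depend on $\varphi$ for $n\geqslant2$. For finite $T$, all quantities in the theorem are continuous under uniform convergence of $\varphi$ on $\Lambda$. By mollification, it therefore suffices to prove bounds, including those on differences, for smooth fields. For $z\in\Lambda$ we have
\[
[\varphi]_{t,z}\lesssim D,\qquad\norm h_{t,3,z}\lesssim\norm h_{L^\infty(\chi)}+\jp t^{-1/2}\norm{\nabla h}_{L^\infty(\chi)}.
\]

\emph{Potential.} The bound on $V$ follows from \eqref{eq:u0}, \eqref{eq:const} and \eqref{eq:wick}.

\emph{Force.} We have $\dot G_tF_t(y)=-\Df V_t[\dot G_t(\cdot-y)]$. By \eqref{eq:Du}, it is enough to check that
\[
\int_\Lambda\norm{\dot G_t(\cdot-y)}_{t,3,z}\,\dd z\lesssim t^{-2}\e^{-m^2/t}=\norm{\dot G_t}_{L^1}.
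\]
For $t\geqslant1$, the integrand is $\lesssim t^{-1}w_t(y-z)^{-3}$ by \eqref{eq:hk}. For $t\leqslant1$, it is $\lesssim t^{-1}\e^{-m^2/t}$ by the formula for $\dot G_t$. Both bounds suffice.

\emph{Remainder.} By \eqref{eq:local} and \eqref{eq:bracket}, all orders below $L$ cancel, and
\begin{align*}
\cH_t(\varphi)&=-\sum_{k,l<L\leqslant k+l}\lambda^{k+l}\sum_\sigma\int_\Lambda\langle b_t^{k,l},\rho^{\otimes(k+l)}\cos\beta\varphi(\xi)\rangle_{1,z}\,\dd z,\\
H_t(\varphi)(z)&=-\beta\sum_{k,l<L\leqslant k+l}\lambda^{k+l}\sum_{\sigma,j}\sigma_j\,\langle b_t^{k,l},\rho^{\otimes(k+l)}\sin\beta\varphi(\xi)\rangle_{j,z}.
\end{align*}
The second expression vanishes for $z\notin\Lambda$. Since $L\leqslant k+l\leqslant2L-2$, the claimed bounds follow from \eqref{eq:B} and \eqref{eq:trig}.

\emph{Lipschitz continuity and convergence.} The admissible fields form a convex set, so we may differentiate along segments. For $V$ and $\dot GF$ we use \eqref{eq:Du} with $r=1$ and $r=2$. For $\cH$ we use \eqref{eq:B} with the additional factor $h(\xi)$ in the test function. All bounds above hold in the sense of $\preccurlyeq$, so the three quantities are Cauchy as $T\to\infty$.
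\end{proof}

\section{The large-field cut-off}\label{sec:cutoff}

In this section we complete the proof of Theorem \ref{thm:measure} by showing the following.

\begin{proposition}\label{prop:cutoff}
For every $\beta^2<8\pi$ there is a family $(V^T)_{T\in[0,\infty]}$ satisfying Assumption \ref{hyp}.
\end{proposition}

\subsection{Definition of the interpolation}

Put $|h|_{t,z}=\norm h_{t,3,z}+N_{t,z}(h)$. For $z,z'\in\Lambda$,
\begin{gather}
[\varphi]_{t,z'}\lesssim N_{t,z'}(\varphi)\lesssim w_t(z-z')^3N_{t,z}(\varphi),\qquad|\partial_tN_{t,z}(\varphi)^2|\lesssim\jp t^{-1}N_{t,z}(\varphi)^2,\label{eq:N}\\
|Q_{t,y}|_{t,z}\lesssim w_t(y-z)^{-3},\qquad|h|_{t,z}\lesssim\norm h_E.\label{eq:Nh}
\end{gather}
The first inequality in \eqref{eq:N} is the Sobolev embedding $H^2\subset L^\infty$, applied to $\nabla\varphi$ on discs of radius $\jp t^{-1/2}$, on which $w_t$ varies by a bounded factor. The last one in \eqref{eq:Nh} uses the same embedding on unit discs. The others follow from the definitions, \eqref{eq:hk} and $w_t(x+y)\leqslant2w_t(x)w_t(y)$.

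Fix an integer $L\geqslant4/\delta$ and a smooth function $\vartheta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $t\leqslant T<\infty$, define
\begin{align*}
\theta_t(z,\varphi)&=\vartheta\big(\jp t^{-\delta/2}N_{t,z}(\varphi)^2\big),\\
U_t(z,\varphi)&=u_t^1(z,\varphi)+\sum_{2\leqslant n<L}\Big(u_t^n(z,0)+\theta_t(z,\varphi)\big(u_t^n(z,\varphi)-u_t^n(z,0)\big)\Big),\\
V_t^T(\varphi)&=\int_\Lambda U_t(z,\varphi)\,\dd z.
\end{align*}

\subsection{Estimates on the force and the remainder}

\begin{proof}[Proof of Proposition \ref{prop:cutoff}]
\emph{Compatibility.} At $t=T$, the difference multiplying $\theta$ is zero, so $V_T^T=V^T_{\rm sG}$. For $x\in\Lambda^n$, the map $\varphi\mapsto\varphi(\xi)$ is a uniformly bounded linear form on $E$. Also, $N_{t,z}^2$ is a bounded quadratic form on $E$ that depends smoothly on $t$. This gives a).

\emph{Convergence in $T$.} The factor $\theta$ does not depend on $T$. By \eqref{eq:N} and \eqref{eq:Nh}, Lemma \ref{lem:u} shows that $V^T,\partial_tV^T,\Df V^T,\Df^2V^T$ are uniformly Cauchy on bounded subsets of $[0,\infty)\times E$. This defines $V^\infty$ and proves b). The remaining bounds pass to the limit, so we prove them for $T<\infty$.

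\emph{Bounded force.} On the support of $\theta$ we have $N_{t,z}(\varphi)^2\leqslant2\jp t^{\delta/2}$. The chain rule, the Cauchy--Schwarz inequality and \eqref{eq:N} give
\[
|\partial_t\theta|\lesssim\jp t^{-1},\qquad|\Df\theta[h]|\lesssim N_{t,z}(h),\qquad|\Df^2\theta[h,h']|\lesssim N_{t,z}(h)N_{t,z}(h').
\]
On the same support, the factor $P$ in Lemma \ref{lem:u} is $\lesssim\jp t^{n\delta/2}$, so $\jp t^{-n\delta}P\lesssim\jp t^{-\delta}$ for $n\geqslant2$. The derivatives of $u^1$ are bounded directly from its formula. By the product rule, for all $\varphi\in E$,
\[
|\partial_tU|\lesssim\jp t^{-\delta},\qquad|\Df U[h]|\lesssim\jp t^{1-\delta}|h|_{t,z},\qquad|\Df^2U[h,h']|\lesssim\jp t^{1-\delta}|h|_{t,z}|h'|_{t,z}.
\]
In view of \eqref{eq:Nh}, this bounds $\Df^2V$ as required and gives
\[
|Q_tF_t(y)|\lesssim\jp t^{1-\delta}\int_\Lambda w_t(y-z)^{-3}\dd z.
\]
The right-hand side is $\lesssim\jp t^{-\delta}$ in both $L^1$ and $L^\infty$, which proves c). In the same way,
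\begin{equation}\label{eq:crude}
|\cL U_t(z)|\lesssim\jp t^{-\delta},\qquad\int_\Lambda|\{U_t(z),U_t(z')\}|\,\dd z'\lesssim\jp t^{-2\delta}.
\end{equation}

\emph{Remainder.} Fix $(t,\varphi)$, and let $R=R_t(\varphi)$ and $S=\Lambda\setminus R$. For $z\in S$ we have $\theta=1$, and all derivatives of $\theta$ vanish at $(t,\varphi)$. At this point $U(z)$ thus has the same derivatives as $\sum_{n<L}u^n(z)$. Insert \eqref{eq:local} for $z\in S$ into $\cH=\cL V-\frac12\{V,V\}$. The terms of order less than $L$ cancel on $S\times S$, and what is left is
\begin{align*}
\cH_t(\varphi)={}&\int_R\cL U(z)\,\dd z-\frac12\iint_{\Lambda^2\setminus S^2}\{U(z),U(z')\}\,\dd z\,\dd z'\\
&+\frac12\sum_{k+l<L}\iint_{S\times R}\{u^k(z),u^l(z')\}\,\dd z\,\dd z'-\frac12\sum_{k,l<L\leqslant k+l}\iint_{S\times S}\{u^k(z),u^l(z')\}\,\dd z\,\dd z'.
\end{align*}
The first line is $\lesssim\jp t^{-\delta}|R|$ by \eqref{eq:crude}. In the second line $z\in S$, so \eqref{eq:N} gives
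\[
1+[\varphi]_{t,z}\lesssim\jp t^{\delta/4},\qquad1+[\varphi]_{t,z'}\lesssim\jp t^{\delta/4}w_t(z-z')^3.
\]
Apply \eqref{eq:Du} with $h_1=Q_{t,y}$ and $p=6L+6$ to both factors of the bracket. This yields
\begin{align*}
|\{u^k(z),u^l(z')\}|&\lesssim\jp t^{2-(k+l)\delta/2}\,w_t(z-z')^{6l}\int w_t(y-z)^{-p}\,w_t(y-z')^{-p}\,\dd y\\
&\lesssim\jp t^{1-(k+l)\delta/2}\,w_t(z-z')^{-3}.
\end{align*}
The integral of this bound over $z$ is $\lesssim\jp t^{-(k+l)\delta/2}$. The sum over $S\times R$ is therefore $\lesssim\jp t^{-\delta}|R|$, because $k+l\geqslant2$. The sum over $S\times S$ is $\lesssim\jp t^{-2}$, because $k+l\geqslant L\geqslant4/\delta$. This proves d).
\end{proof}

\appendix

\section{The linear propagator}

\begin{lemma}\label{lem:gamma}
For $n$ charges of total charge $q$, all $s\geqslant t$ and all $z\in\R^2$,
\[
\norm{\Gamma_{t,s}}_{s,2n^2,z}\lesssim(\jp t/\jp s)^{(1-\delta)q^2}.
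\]
\end{lemma}

\begin{proof}
Let $C=G_s-G_t$. The formula for $\dot G$ gives
\[
0\leqslant C(0)-C(y)\leqslant\frac1{4\pi}\int_0^s\min\Big(\frac1r,\frac{|y|^2}4\Big)\dd r\leqslant\frac1{4\pi}\Big(1+\log_+\frac{s|y|^2}4\Big).
\]
Since $\sum_{i,j}\sigma_i\sigma_j=q^2$ and $|x_i-x_j|\leqslant2|x-\bz|$, it follows that
\[
C(\xi,\xi)\geqslant q^2C(0)-\frac{n^2}{4\pi}\big(1+2\log w_s(x-\bz)\big).
\]
Using \eqref{eq:wick} and $\beta^2<8\pi$, we obtain $\Gamma_{t,s}\lesssim(\jp t/\jp s)^{(1-\delta)q^2}w_s(x-\bz)^{2n^2}$. For $\alpha\neq0$, integrating \eqref{eq:hk} gives $|\partial^\alpha C|\lesssim\jp s^{|\alpha|/2}$. The chain rule then gives $|\partial^\alpha\Gamma_{t,s}|\lesssim\jp s^{|\alpha|/2}\Gamma_{t,s}$, which completes the proof.
\end{proof}

\section{The rough set of the free field}

We use the Gaussian concentration inequality in the following form \cite[Section 4.5]{Bog}. Let $W$ be a centred Gaussian variable in a separable Banach space. Let $\Psi$ be a continuous function on that space such that $\Psi(W)$ is integrable and $|\Psi(\omega+h)-\Psi(\omega)|\leqslant\eta\norm h_{\rm CM}$ for all $\omega$ and all $h$ in the Cameron--Martin space. Then
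\[
\PP\big(\Psi(W)>\E\Psi(W)+r\big)\leqslant\e^{-r^2/(2\eta^2)}\qquad(r>0).
\]

\begin{lemma}\label{lem:rough}
For every $C_0\geqslant0$, the following variable has all exponential moments:
\[
\Phi=\int_0^\infty\jp t^{-\delta}\,\big|\{z\in\Lambda:N_{t,z}(W_t)>\jp t^{\delta/4}-C_0\}\big|\,\dd t.
\]
\end{lemma}

\begin{proof}
Take $t_0$ so large that $\frac12\jp{t_0}^{\delta/4}\geqslant C_0+1$. Then $\Phi\leqslant|\Lambda|t_0+\Psi_\infty(W)^2$, where
\[
\Psi_{t_1}(W)^2=\int_{t_0}^{t_1}\int_\Lambda\jp t^{-\delta}\big(N_{t,z}(W_t)-\tfrac12\jp t^{\delta/4}\big)_+^2\,\dd z\,\dd t.
\]

\emph{The mean.} For $\alpha\neq0$, the Gaussian variable $\partial^\alpha W_t(y)$ has variance $|\partial^{2\alpha}G_t(0)|\lesssim\jp t^{|\alpha|}$. By Minkowski's inequality, every moment of $N_{t,z}(W_t)$ is bounded uniformly in $t$ and $z$. The inequality $(N-r)_+^2\leqslant r^{-8/\delta}N^{2+8/\delta}$ then gives $\E\Psi_\infty(W)^2\lesssim\int_0^\infty\jp t^{-2}\dd t<\infty$.

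\emph{The Lipschitz constant.} The Cameron--Martin shifts of $W$ are the paths $h_t=\int_0^tQ_sa_s\,\dd s$, with norm $\norm a=\norm a_{L^2(\R_+\times\R^2)}$. By the Cauchy--Schwarz inequality, $|\hat h_t(\zeta)|^2\leqslant\hat G_t(\zeta)\int_0^t|\hat a_s(\zeta)|^2\dd s$. By \eqref{eq:Ghat}, $|\zeta|^{2|\alpha|}\hat G_t(\zeta)\lesssim\jp t^{|\alpha|-1}$ for $|\alpha|\geqslant1$. Hence
\[
\int_{\R^2}N_{t,z}(h_t)^2\,\dd z\lesssim\sum_{1\leqslant|\alpha|\leqslant3}\jp t^{-|\alpha|}\norm{\partial^\alpha h_t}_{L^2}^2\lesssim\jp t^{-1}\norm a^2.
\]
The triangle inequalities for $N_{t,z}$ and for $L^2(\dd z\,\dd t)$ now give, for finite $t_1$,
\[
|\Psi_{t_1}(W+h)-\Psi_{t_1}(W)|^2\lesssim\norm a^2\int_{t_0}^\infty\jp t^{-1-\delta}\,\dd t\lesssim\jp{t_0}^{-\delta}\norm a^2.
\]

Apply the concentration inequality on $C([0,t_1];E)$ and let $t_1\to\infty$. With $c>0$ independent of $t_0$, we get
\[
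\PP\big(\Psi_\infty(W)>\E\Psi_\infty(W)+r\big)\leqslant\exp\big(-c\jp{t_0}^\delta r^2\big).
\]
Thus $\E\,\e^{p\Phi}<\infty$ whenever $p<c\jp{t_0}^\delta$. Since $t_0$ can be taken arbitrarily large, this holds for every $p$.
\end{proof}

\end{document}
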